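\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Inv}{\mathrm{Inv}}
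\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\BrPic}{\mathbf{BrPic}}
\newcommand{\Autbr}{\mathbf{Aut}^{\mathrm{br}}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Ctr}{\mathsf{Ctr}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\BB}{\mathbf B}

\begin{document}

\title{Extension theory for crossed-module crossed braided categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi\colon G\to H$ be a crossed module. Gainutdinov, Runkel and Wang introduced $\chi$-crossed braided categories and classified those whose underlying category is $\vect_G$. We classify the $\chi$-crossed braided extensions of an arbitrary finite braided tensor category $\cB$. The groups may be infinite and $\cB$ need not be semisimple. Extensions correspond to maps from $BH\to B\chi$ to a universal map $B\Autbr(\cB)\to Y_\cB$, where $Y_\cB$ is a $4$-type whose homotopy groups we determine. This gives an obstruction theory in the relative cohomology of $(B\chi,BH)$. For non-degenerate $\cB$, an $H$-action on $\cB$ comes from an extension if and only if its anomaly in $H^4(BH;\kk^\times)$ extends to $B\chi$, and the extensions then form a torsor over $H^4(B\chi,BH;\kk^\times)$. In particular, this group is the cocycle group of Naidu and of Gainutdinov--Runkel--Wang. We also classify the $H$-crossed $G$-graded extensions of any finite tensor category.
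\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

\subsection{Background and motivation}

Turaev's $G$-crossed braided categories \cite{Tu00} are graded by a group $G$ and carry an action of the same group. For finite $G$, Etingof, Nikshych and Ostrik showed that the faithfully graded ones with a given braided fusion category $\cB$ as neutral component are classified by maps $BG\to B\Pic(\cB)$ \cite[Thm.\,7.12]{ENO10}. Davydov and Nikshych treated finite tensor categories, and gave a parallel classification of braided extensions graded by a finite abelian group \cite{DN21}.

Gainutdinov, Runkel and Wang \cite{GRW26} recently placed both notions in one family. Their $\chi$-crossed braided categories are graded by $G$ and carry an action of $H$, where $\chi\colon G\to H$ is a crossed module. They classify these structures on the category $\vect_G$ of graded vector spaces, in two steps. The $H$-crossed $G$-graded monoidal structures are classified by a group $H^3_{\mathrm{tot};1}(G\rtimes H;\kk^\times)$ \cite[Thm.\,1.1]{GRW26}. The $\chi$-crossed braided structures are classified by a group $H^3_{\mathrm{cm}}(\chi;\kk^\times)$ \cite[Prop.\,4.16]{GRW26}, which is defined by explicit cocycle equations and goes back to Naidu \cite{Na10}.

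These results concern the neutral component $\vect$. The intended applications in \cite{GRW26} involve a non-semisimple neutral component and an infinite grading group. The purpose of this paper is to give the classification in that generality.

\subsection{Main results}

We work over an algebraically closed field $\kk$ of any characteristic. An \emph{extension} of a finite tensor category is a rigid graded monoidal category with that neutral component, all of whose components are non-zero and finite (Definition~\ref{def:ext}). No group is assumed to be finite.

\subsubsection{$\chi$-Crossed braided extensions}
A crossed module has a classifying space $B\chi$, with $\pi_1=\operatorname{Coker}\chi$ and $\pi_2=\operatorname{Ker}\chi$, and there is a fibre sequence $BG\to BH\to B\chi$. For a finite braided tensor category $\cB$, write $\Autbr(\cB)$ for the categorical group of braided autoequivalences and $\Pic(\cB)$ for the $2$-categorical group of invertible module categories. They are related by the boundary map $\partial\colon\Pic(\cB)\to\Autbr(\cB)$ of \cite{ENO10,DN13}.

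\begin{theorem}[Thm.\,\ref{thm:main}, Prop.\,\ref{prop:pi}]\label{intro:main}
For every finite braided tensor category $\cB$ there is a fibre sequence of pointed connected spaces
\[
B\Pic(\cB)\xrightarrow{\ B\partial\ }B\Autbr(\cB)\xrightarrow{\ p_\cB\ }Y_\cB
\]
with the following property. Naturally in the crossed module $\chi\colon G\to H$, the $2$-groupoid of $\chi$-crossed braided extensions of $\cB$ is equivalent to the space of squares of pointed maps
\begin{equation}\label{eq:square}
\begin{tikzcd}
BH\ar[r,dashed,"\rho"]\ar[d] & B\Autbr(\cB)\ar[d,"p_\cB"]\\
B\chi\ar[r,dashed] & Y_\cB
\end{tikzcd}
\end{equation}
with a specified commuting homotopy. Here $\rho$ is the induced action on $\cB$. The space $Y_\cB$ is a $4$-type with
\[
\pi_1=\operatorname{Coker}(\pi_0\partial)\ ,\qquad \pi_2=\mathrm{Pic}_{\mathrm{br}}(\cB)\ ,\qquad \pi_3=\Inv(Z_{\mathrm{sym}}(\cB))\ ,\qquad \pi_4=\kk^\times\ .
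\]
\end{theorem}

In this statement $\mathrm{Pic}_{\mathrm{br}}$ is the braided Picard group of \cite{DN21}, $Z_{\mathrm{sym}}$ is the symmetric centre, and $\Inv$ is the group of invertible objects. The resulting obstruction theory is given in Corollary~\ref{cor:obstruction}.

\subsubsection{Non-degenerate neutral component}
If $\cB$ is non-degenerate, an action $\rho$ of $H$ on $\cB$ has an anomaly $O_4(\rho)\in H^4(BH;\kk^\times)$, which is the obstruction to an $H$-crossed braided extension. It also decides the existence question for every other crossed module over $H$.

\begin{theorem}[Thm.\,\ref{thm:nondeg}, Cor.\,\ref{cor:vec}, Prop.\,\ref{prop:twist}]\label{intro:nondeg}
There is a natural isomorphism
\[
H^3_{\mathrm{cm}}(\chi;\kk^\times)\cong H^4(B\chi,BH;\kk^\times)\ .
\]
If $\cB$ is non-degenerate, then $\rho$ is induced by a $\chi$-crossed braided extension if and only if $O_4(\rho)$ lies in the image of $H^4(B\chi;\kk^\times)\to H^4(BH;\kk^\times)$. In that case $H^3_{\mathrm{cm}}(\chi;\kk^\times)$ acts simply transitively, by fibre product, on the equivalence classes of extensions inducing $\rho$.
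\end{theorem}

For injective $\chi$ this classifies $H$-crossed braided categories with non-degenerate neutral component whose grading is not faithful. In characteristic $0$ we also find that $H^3_{\mathrm{cm}}(\Z/mn\to\Z/m;\kk^\times)$ is cyclic of order $mn\gcd(n,2)$ (Example~\ref{ex:cyclic}).

\subsubsection{$H$-Crossed $G$-graded extensions}
The statement without braidings is a shorter consequence of ordinary extension theory. For $\cD=\vect$ it reduces to \cite[Thm.\,1.1]{GRW26}.

\begin{theorem}[Thm.\,\ref{thm:monoidal}]
Let $H$ act on a group $G$, and let $\rho$ be an action of $H$ on a finite tensor category $\cD$. The $H$-crossed $G$-extensions of $\cD$ inducing $\rho$ are classified by the extensions to $B(G\rtimes H)$ of the map $BH\to B\BrPic(\cD)$ determined by $\rho$.
\end{theorem}

\subsection{Method and related work}

We show that $\chi$-crossed braided extensions are determined by their pullbacks to free crossed modules, and that over a free crossed module they are determined freely by their restrictions to the generators. The second fact rests on the extension theory of \cite{ENO10,DN21}, applied to free groups. Together the two facts give representability, with no computation of $4$- or $5$-cocycles.

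The free crossed modules are those of Carrasco, Cegarra and Grandje\'an \cite{CCG02}. Their cotriple (co)homology was related to the pair $(B\chi,BH)$ in \cite{GLP00,Pa03}. The view of a crossed module as a homotopy normal map is from \cite{FS10}, and recognising a homotopy theory from its free objects is a standard technique \cite{Ba02,Lu09}. Squares similar to \eqref{eq:square} appear in the classification of fusion $2$-categories \cite[Thm.\,A]{DHJ24}, where the left-hand map comes from an inclusion of finite groups. Crossed braided categories with a trivialised action are studied in \cite{Ga20}.

We do not classify ribbon structures. Also, for degenerate $\cB$ we construct $Y_\cB$ through its universal property. By analogy with \cite{JPR23} we expect it to be the classifying space for autoequivalences of the one-object $3$-category of $\cB$-module categories. We do not prove this, and nothing below depends on it.

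\subsection{Structure of the paper}
Section~\ref{sec:graded} treats extensions by arbitrary groups and proves the monoidal classification. Section~\ref{sec:crossed} establishes the two facts about free crossed modules. Section~\ref{sec:space} constructs $Y_\cB$ and derives the obstruction theory. Section~\ref{sec:nondeg} deals with non-degenerate $\cB$ and gives examples.

\section{Graded extensions by arbitrary groups}\label{sec:graded}

The extension theorems of \cite{ENO10,DN21} are stated for finite groups, and we need them for free groups. We give the general version in Proposition~\ref{prop:ENO} and apply it to $H$-crossed extensions in Theorem~\ref{thm:monoidal}.

\subsection{Conventions}

Finite categories and finite tensor categories are as in \cite{EGNO15}. Module categories are finite and module functors are right exact. We suppress associators and unitors. A $2$-groupoid is regarded as a space through its nerve. Fibres, limits and fixed points of spaces are homotopy ones. Monoidal $2$-functors from a group $G$ to a $2$-categorical group $\mathbf G$ are identified with pointed maps $BG\to B\mathbf G$.

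We use the following facts about a finite tensor category $\cD$ \cite{DSPS19,EGNO15}. The action on a module category is exact in each variable, and adjoints of module functors carry module structures. The relative tensor product $\boxtimes_\cD$ exists. For an algebra $R\in\cD$, a left module category $\mathcal M$ and a right module category $\mathcal N$, one has
\begin{equation}\label{eq:EW}
{}_R\cD\boxtimes_\cD\mathcal M\simeq{}_R\mathcal M\ ,\qquad \Fun_\cD({}_R\cD,\mathcal N)\simeq\mathcal N_R\ ,
\end{equation}
where the second equivalence is evaluation at $R$.

The $2$-categorical group $\BrPic(\cD)$ of invertible bimodule categories has $\pi_1=\Inv(Z(\cD))$ and $\pi_2=\kk^\times$. The $2$-categorical group $\Pic(\cB)$ has $\pi_1=\Inv(\cB)$ and $\pi_2=\kk^\times$; see \cite[\S1.3]{DN21}.

\subsection{Extensions and central extensions}

\begin{definition}\label{def:ext}
A \emph{$G$-extension} of a finite tensor category $\cD$ is a $\kk$-linear abelian rigid $G$-graded monoidal category $\cC=\bigoplus_{g\in G}\cC_g$, with every $\cC_g$ non-zero and finite, together with a monoidal equivalence $\cD\simeq\cC_1$.

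If $\cD=\cB$ is braided, a \emph{central structure} is a natural isomorphism $e_{Z,V}\colon Z\otimes V\to V\otimes Z$, for $Z\in\cB$ and $V\in\cC$, which equals the braiding for $V\in\cB$ and satisfies
\[
e_{Z\otimes Z',V}=(e_{Z,V}\otimes\id)(\id\otimes e_{Z',V})\ ,\qquad e_{Z,V\otimes W}=(\id\otimes e_{Z,W})(e_{Z,V}\otimes\id)\ .
\]
\end{definition}

Let $\Mon(G)$ and $\Ctr(G)$ be the $2$-groupoids of $G$-extensions and of central $G$-extensions, with the neutral component allowed to vary. The $1$-cells are degree-preserving monoidal equivalences, compatible with $e$ in the central case. The $2$-cells are monoidal natural isomorphisms. We write $\Mon_\cD(G)$ and $\Ctr_\cB(G)$ for the fibres over a fixed neutral component.

\begin{lemma}\label{lem:strong}
Let $\cC$ be a $G$-extension of $\cD$ and let $a,b\in G$.
\begin{enumerate}
\item[(i)] The tensor product induces an equivalence $\cC_a\boxtimes_\cD\cC_b\simeq\cC_{ab}$.
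\item[(ii)] The functor $W\mapsto W\otimes-$ is an equivalence from $\cC_b$ to the category $\Fun_\cD(\cC_a,\cC_{ba})$ of right $\cD$-module functors.
\item[(iii)] Tensoring with a non-zero object is exact and faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Exactness follows from rigidity. Since $\one$ is simple, the coevaluations of a non-zero object are monomorphisms, which gives (iii).

Choose $0\neq X\in\cC_a$ and put $R={}^*X\otimes X\in\cD$. By (iii), the monadicity theorem applies to the adjunctions $(X\otimes-)\dashv({}^*X\otimes-)$ and $(-\otimes{}^*X)\dashv(-\otimes X)$. It gives equivalences
\[
\cC_{ab}\simeq{}_R(\cC_b)\ ,\quad V\mapsto{}^*X\otimes V\ ,\qquad\qquad \cC_b\simeq(\cC_{ba})_R\ ,\quad W\mapsto W\otimes X\ .
\]
In particular $\cC_a\simeq{}_R\cD$ as right module categories, with $X\mapsto R$. Under \eqref{eq:EW}, the first equivalence becomes (i) and the second becomes (ii).
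\end{proof}

\begin{proposition}\label{prop:ENO}
Naturally in the group $G$, there are equivalences
\[
\Mon_\cD(G)\simeq\Map_*(BG,B\BrPic(\cD))\ ,\qquad \Ctr_\cB(G)\simeq\Map_*(BG,B\Pic(\cB))\ ,
\]
sending $\cC$ to $g\mapsto\cC_g$.
\end{proposition}

\begin{proof}
We follow \cite[\S7]{ENO10} and \cite[\S8]{DN21}. By Lemma~\ref{lem:strong}(i), each $\cC_g$ is an invertible bimodule category. By the universal property of $\boxtimes_\cD$, the product $\cC_a\times\cC_b\to\cC_{ab}$, together with the associators having one argument in $\cD$, amounts to a bimodule equivalence $\cC_a\boxtimes_\cD\cC_b\to\cC_{ab}$. The pentagons with one argument in $\cD$ say that the remaining associators descend to isomorphisms of bimodule functors on $\cC_a\boxtimes_\cD\cC_b\boxtimes_\cD\cC_c$. The general pentagon is the coherence axiom of a monoidal $2$-functor. In the same way, $1$-cells and $2$-cells of extensions become pointed transformations and modifications.

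Each entry of this dictionary involves finitely many components, so the order of $G$ plays no role. To read it backwards, we must check that the monoidal category $\cC$ built from a monoidal $2$-functor is rigid. Let $X\in\cC_a$. The right $\cD$-module functor $X\otimes-\colon\cD\to\cC_a$ is exact. It therefore has a left adjoint, which is a right exact module functor. Applying $-\boxtimes_\cD\cC$ componentwise, we see that $X\otimes-\colon\cC\to\cC$ has a left adjoint in the $2$-category of right $\cC$-module functors. This adjoint has the form $X'\otimes-$, and the unit and counit make $X'$ a left dual of $X$. The mirror argument gives a right dual.

Finally, consider a central structure $e$. Its first axiom, and its second axiom with $V$ or $W$ in $\cB$, identify the bimodule category $\cC_g$ with the one obtained from its left module structure using the braiding. The second axiom for general $V,W$ says that the equivalences $\cC_a\boxtimes_\cB\cC_b\to\cC_{ab}$ respect these identifications. Thus a central structure is a lift along $\Pic(\cB)\to\BrPic(\cB)$.
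\end{proof}

\subsection{$H$-Crossed $G$-graded extensions}

Let $H$ act on $G$ by automorphisms $h\rhd(-)$. An \emph{$H$-crossed action} on a $G$-extension \cite[Def.\,2.2]{GRW26} consists of monoidal autoequivalences ${}^h(-)$ with ${}^h\cC_g\subset\cC_{h\rhd g}$, together with associative and unital monoidal isomorphisms
\[
T^{h,h'}\colon{}^h({}^{h'}(-))\Rightarrow{}^{hh'}(-)\ ,\qquad\eta\colon\id\Rightarrow{}^1(-)\ .
\]
We write $h_{U,V}\colon{}^hU\otimes{}^hV\to{}^h(U\otimes V)$ and $h_\one$ for the monoidal constraints. A $1$-cell is a graded monoidal equivalence $F$ with monoidal isomorphisms $\omega^h\colon{}^hF(-)\Rightarrow F({}^h-)$ compatible with $T$ and $\eta$. A $2$-cell is a monoidal natural isomorphism compatible with $\omega$. This is the $2$-groupoid $\Mon(G)^{hH}$ of homotopy fixed points for the action of $H$ by regrading.

\begin{theorem}\label{thm:monoidal}
Let $\rho$ be an action of $H$ on $\cD$. The fibre of $\Mon(G)^{hH}\to\Mon(1)^{hH}$ over $(\cD,\rho)$ is equivalent to the fibre of
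\[
\Map_*(B(G\rtimes H),B\BrPic(\cD))\longrightarrow\Map_*(BH,B\BrPic(\cD))
\]
over the map classifying the crossed product $\cD\rtimes_\rho H$.
\end{theorem}

\begin{proof}
We use crossed products, as in \cite{Ga11}. For $\cC\in\Mon(G)^{hH}$, let $\cC\rtimes H$ have in degree $(g,h)$ a copy of $\cC_g$, with objects written $V\cdot h$ and with
\[
(V\cdot h)\otimes(W\cdot h')=(V\otimes{}^hW)\cdot hh'\ .
\]
This is a $(G\rtimes H)$-extension, equipped with the monoidal functor $j(h)=\one\cdot h$.

Conversely, let $\widetilde\cC$ be a $(G\rtimes H)$-extension with a monoidal functor $j\colon H\to\widetilde\cC$ such that $j(h)$ has degree $(1,h)$. Its $G$-graded part $\cC$ has the action ${}^hV=j(h)\otimes V\otimes j(h^{-1})$, and $V\cdot h\mapsto V\otimes j(h)$ is an equivalence $\cC\rtimes H\simeq\widetilde\cC$. On $1$-cells, $\omega$ corresponds to the isomorphism comparing the two functors $j$. So $\Mon(G)^{hH}$ is equivalent to the $2$-groupoid of pairs $(\widetilde\cC,j)$.

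Since $j$ involves only the $H$-graded part of $\widetilde\cC$, it follows that
\[
\Mon(G)^{hH}\simeq\Mon(G\rtimes H)\times_{\Mon(H)}\Mon(1)^{hH}\ .
\]
Take the fibre over $(\cD,\rho)$ and apply Proposition~\ref{prop:ENO}.
\end{proof}

\begin{remark}
For $\cD=\vect$ we have $B\BrPic(\cD)=K(\kk^\times,3)$, so the equivalence classes form the group $H^3(G\rtimes H,H;\kk^\times)$. This is the complement of $H^3(H;\kk^\times)$ in $H^3(G\rtimes H;\kk^\times)$, that is, the group $H^3_{\mathrm{tot};1}$ of \cite[Prop.\,3.1]{GRW26}. For general $\cD$ one first extends the homomorphism $H\to\pi_0\BrPic(\cD)$ to $G\rtimes H$. The obstructions then lie in $H^3(G\rtimes H,H;\Inv(Z(\cD)))$ and $H^4(G\rtimes H,H;\kk^\times)$.
\end{remark}

\section{$\chi$-Crossed braided extensions}\label{sec:crossed}

We compute the $2$-groupoid of extensions for a free crossed module (Proposition~\ref{prop:free}), and show that the free case determines all others (Proposition~\ref{prop:local}).

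\subsection{Definitions}

A crossed module is a homomorphism $\chi\colon G\to H$, $g\mapsto\chi_g$, with an action of $H$ on $G$ such that $\chi_{h\rhd g}=h\chi_gh^{-1}$ and $\chi_g\rhd g'=gg'g^{-1}$.

\begin{definition}[{\cite[Defs.\,4.4, 4.12]{GRW26}}]
A \emph{$\chi$-crossed braiding} on an $H$-crossed $G$-extension is a family of natural isomorphisms $c_{U,V}\colon U\otimes V\to{}^{\chi_a}V\otimes U$, for $U\in\cC_a$ and $V\in\cC_b$, such that
\begin{align}
c_{U\otimes V,W}&=(T^{\chi_a,\chi_b}_W\otimes\id)(c_{U,{}^{\chi_b}W}\otimes\id_V)(\id_U\otimes c_{V,W})\ ,\tag{B2}\label{B2}\\
c_{U,V\otimes W}&=((\chi_a)_{V,W}\otimes\id_U)(\id\otimes c_{U,W})(c_{U,V}\otimes\id_W)\ ,\tag{B3}\label{B3}\\
(T^{\chi_{h\rhd a},h}_V\otimes\id)\,c_{{}^hU,{}^hV}&=(T^{h,\chi_a}_V\otimes\id)\,h^{-1}_{{}^{\chi_a}V,U}\;{}^hc_{U,V}\;h_{U,V}\tag{B4}\label{B4}
\end{align}
for all homogeneous $W$ and all $h\in H$. A $1$-cell $(F,\omega)$ is \emph{crossed braided} if
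\begin{equation}\label{eq:functor}
F(c_{U,V})\,F_{U,V}=F_{{}^{\chi_a}V,U}\,(\omega^{\chi_a}_V\otimes\id)\,c'_{FU,FV}\ .
\end{equation}
\end{definition}

Let $\Ex(\chi)$ be the resulting $2$-groupoid. We regard a graded category as the family of its components. Then $\Ex$ is a strict contravariant functor of $\chi$: the pullback along $(\alpha,\beta)\colon\chi'\to\chi$ has components $\cC_{\alpha(g')}$, and $H'$ acts through $\beta$.

The value of $\Ex$ on the trivial crossed module is equivalent to the $2$-groupoid $\Br$ of finite braided tensor categories. The fibre $\Ex_\cB(\chi)$ of $\Ex(\chi)\to\Br$ over $\cB$ is the $2$-groupoid of \emph{$\chi$-crossed braided extensions of $\cB$}. By definition,
\begin{equation}\label{eq:actions}
\Ex_\cB(1\to H)\simeq\Map_*(BH,B\Autbr(\cB))\ .
\end{equation}

\begin{remark}
Requiring all components to be non-zero loses nothing. If zero components are allowed, the support of the grading is an $H$-invariant subgroup of $G$, and the category is an extension for the restriction of $\chi$ to this subgroup.
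\end{remark}

\subsection{The identity crossed module}

A crossed braiding gives a central structure $e_{Z,V}=(\eta_V^{-1}\otimes\id)\,c_{Z,V}$. For finite groups the next lemma is in \cite{ENO10,DN21}.

\begin{lemma}\label{lem:central}
For every group $N$, the forgetful $2$-functor $\Ex(\id_N)\to\Ctr(N)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $(\cC,e)$ be a central extension of $\cB$ and let $V\in\cC_b$. The functor $-\otimes V\colon\cC_a\to\cC_{ab}$ is a right $\cB$-module functor by means of $e$. By Lemma~\ref{lem:strong}(ii) there are an object ${}^aV\in\cC_{aba^{-1}}$ and a natural isomorphism $c_{U,V}\colon U\otimes V\to{}^aV\otimes U$ with
\begin{equation}\label{eq:right}
c_{U\otimes Z,V}=(c_{U,V}\otimes\id_Z)(\id_U\otimes e_{Z,V})\qquad(Z\in\cB)\ .
\end{equation}
This pair is unique up to unique isomorphism, hence functorial in $V$. For $a=1$ we take ${}^1V=V$, $c=e$ and $\eta=\id$. Naturality of $c$ and $e$, together with \eqref{eq:right}, gives
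\begin{align*}
(\id\otimes e_{Z,U})\,c_{Z\otimes U,V}
&=c_{U\otimes Z,V}\,(e_{Z,U}\otimes\id)
=(c_{U,V}\otimes\id)\,e_{Z,U\otimes V}\\
&=e_{Z,{}^aV\otimes U}\,(\id\otimes c_{U,V})\ .
\end{align*}
Cancelling $\id\otimes e_{Z,U}$, we obtain
\begin{equation}\label{eq:left}
c_{Z\otimes U,V}=(e_{Z,{}^aV}\otimes\id_U)(\id_Z\otimes c_{U,V})\ .
\end{equation}

The composite $(\id\otimes c_{U,W})(c_{U,V}\otimes\id)$ is right $\cB$-linear in $U$. By Lemma~\ref{lem:strong}(ii), equation \eqref{B3} therefore defines a unique $a_{V,W}$. Likewise $c_{U,\one}$ defines $a_\one$. The composite $(c_{U,{}^bW}\otimes\id)(\id\otimes c_{V,W})$ is $\cB$-balanced in $(U,V)$ and right $\cB$-linear in $V$, by \eqref{eq:right} and \eqref{eq:left}. By Lemma~\ref{lem:strong}(i) it descends to $\cC_{ab}$, and so \eqref{B2} defines a unique $T^{a,b}_W$.

By Lemma~\ref{lem:strong}(iii), each remaining axiom can be checked after tensoring on the right with non-zero homogeneous objects and precomposing with crossings. Under this test, by \eqref{B2} and \eqref{B3}:
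\begin{itemize}
\item both sides of the associativity axiom for $a_{-,-}$ become $c_{U,V\otimes V'\otimes V''}$;
\item both sides of the monoidality axiom for $T$ become $c_{U\otimes U',V\otimes V'}$;
\item both sides of the associativity axiom for $T$ become $c_{U\otimes U'\otimes U'',V}$.
\end{itemize}
The unit axioms follow in the same way, with unit objects inserted. For \eqref{B4}, tensor with $0\ne X\in\cC_h$ and precompose with $(\id\otimes c_{X,V})(c_{X,U}\otimes\id)$. The left side becomes $c_{{}^hU\otimes X,V}(c_{X,U}\otimes\id)$. Using naturality of $c_{X,-}$ with respect to $c_{U,V}$, the right side becomes $(\id\otimes c_{X,U})\,c_{X\otimes U,V}$. These agree by naturality of $c_{-,V}$. Thus the $2$-functor is surjective on objects.

Every crossed braiding satisfies \eqref{eq:right}, as a special case of \eqref{B2}. So if $F$ is an equivalence of central extensions between two crossed braided categories, Lemma~\ref{lem:strong}(ii) gives a unique $\omega$ satisfying \eqref{eq:functor}. By the same test, \eqref{B3} shows that $\omega$ is monoidal, \eqref{B2} shows that it is compatible with $T$, and \eqref{eq:functor} shows that it is compatible with $\eta$ and with every monoidal natural isomorphism. Hence the $2$-functor is an isomorphism on Hom-groupoids.
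\end{proof}

\subsection{Free crossed modules}

For finite sets $S$ and $T$, let $\Gamma$ be the free group on $S\sqcup T$, let $L\subset\Gamma$ be generated by $S$, and let $N$ be the normal closure of $T$. Then $\Gamma=N\rtimes L$, and $N$ is free on
\[
\Lambda=\{\ell t\ell^{-1}\mid \ell\in L,\ t\in T\}\cong L\times T\ .
\]
Let $\chi_{S,T}\colon N\hookrightarrow\Gamma$ be the inclusion. Evaluation on generators is a bijection
\begin{equation}\label{eq:freeuniv}
\Hom(\chi_{S,T},\chi)\cong H^S\times G^T\ .
\end{equation}
Indeed, given $(h_s)$ and $(g_t)$, one must set $\beta(s)=h_s$, $\beta(t)=\chi_{g_t}$ and $\alpha(\ell t\ell^{-1})=\beta(\ell)\rhd g_t$. The two crossed module identities make $(\alpha,\beta)$ a morphism.

Let $\Free$ be the full subcategory of these crossed modules. Its objects are the finite coproducts of copies of $(1\to\Z)$ and $\id_\Z$.

\begin{proposition}\label{prop:free}
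Restriction to the generators is an equivalence
\[
\Ex_\cB(\chi_{S,T})\xrightarrow{\ \sim\ }\Ex_\cB(1\to\Z)^S\times\Ex_\cB(\id_\Z)^T\ .
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:hL}
\Ex(\chi_{S,T})\simeq\Ex(\id_N)^{hL}\ ,
\end{equation}
where $L$ acts on $N$ by conjugation. Taking fixed points in stages gives $\Mon(N)^{h\Gamma}\simeq(\Mon(N)^{hN})^{hL}$. Under this equivalence an element $h$ acts by the $N$-equivariant functor $({}^h(-),\omega_h)$ into the regraded category, with
\[
\omega_h^n=(T^{h,n})^{-1}\circ T^{hnh^{-1},h}\ .
\]
Axiom \eqref{B4} for $h$ is precisely condition \eqref{eq:functor} for this functor. That condition is stable under composition and under equivariant monoidal isomorphisms such as $T^{h,h'}$. So \eqref{B4} holds for all $h\in\Gamma$ if and only if it holds for $h\in N$ and for $h\in L$. In other words, a $\chi_{S,T}$-crossed braiding is an $L$-fixed $\id_N$-crossed braiding. The fibres of $\Ex(\id_N)\to\Mon(N)^{hN}$ are the discrete sets of crossed braidings, so \eqref{eq:hL} follows.

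Next, restriction along the generators $\lambda\colon\Z\to N$, $\lambda\in\Lambda$, gives an $L$-equivariant map
\begin{equation}\label{eq:fibrepower}
\Ex(\id_N)\longrightarrow\Ex(\id_\Z)^\Lambda\times_{\Br^\Lambda}\Br\ .
\end{equation}
By Lemma~\ref{lem:central} and Proposition~\ref{prop:ENO}, on the fibres over any $\cB'\in\Br$ this is the map
\[
\Map_*(BN,B\Pic(\cB'))\longrightarrow\Map_*(S^1,B\Pic(\cB'))^\Lambda\ .
\]
It is an equivalence because $BN$ is a wedge of circles. Hence \eqref{eq:fibrepower} is an equivalence.

The group $L$ permutes $\Lambda$ freely with $T$ as a set of representatives, and it acts trivially on $\Br$. Taking fixed points in \eqref{eq:fibrepower} therefore gives
\[
\Ex(\chi_{S,T})\simeq\Ex(\id_\Z)^T\times_{\Br^T}\Map(BL,\Br)\ .
\]
The fibre over $\cB$ is $\Ex_\cB(\id_\Z)^T\times\Map_*(BL,B\Autbr(\cB))$. Since $BL=\bigvee_SS^1$, the claim follows from \eqref{eq:actions}.
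\end{proof}

\subsection{Reduction to free crossed modules}

Let $I_\chi$ be the category of morphisms $\chi_0\to\chi$ with $\chi_0\in\Free$. Call a contravariant functor $E$ from crossed modules to spaces \emph{local} if, for every $\chi$, the map
\[
E(\chi)\longrightarrow\lim_{(\chi_0\to\chi)\in I_\chi^{\mathrm{op}}}E(\chi_0)
\]
is an equivalence. Limits of local functors are local.

\begin{proposition}\label{prop:local}
The functors $\Ex$ and $\Ex_\cB$ are local.
\end{proposition}

\begin{proof}
Fix a space $W$ and integers $r,s\ge0$. We claim that $\chi\mapsto W^{G^r\times H^s}$ is local. By \eqref{eq:freeuniv} we have $G^r\times H^s=\Hom(\sigma,\chi)$ for some $\sigma\in\Free$. The homotopy colimit of the sets $\Hom(\sigma,\chi_0)$ over $I_\chi$ is the nerve of the category of diagrams $\sigma\to\chi_0\to\chi$. This category is a disjoint union indexed by the composite $\sigma\to\chi$, and each summand has the initial object with $\chi_0=\sigma$. So the homotopy colimit is $\Hom(\sigma,\chi)$. Mapping into $W$ proves the claim.

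Let $\mathsf{Lin}$ be the $2$-groupoid of finite $\kk$-linear categories. Starting from $\mathsf{Lin}^G$, we obtain $\Ex(\chi)$ by finitely many steps of the form
\begin{equation}\label{eq:step}
E'(\chi)=E(\chi)\times_{W^{G^r\times H^s}}\widetilde W^{\,G^r\times H^s}\ ,
\end{equation}
where the $2$-functor $\widetilde W\to W$ does not depend on $\chi$. The steps are of three kinds.
\begin{enumerate}
\item[(a)] Adjoin the unit object, the functors $\otimes\colon\cC_a\times\cC_b\to\cC_{ab}$, and the functors ${}^h(-)\colon\cC_a\to\cC_{h\rhd a}$. The index sets are a point, $G^2$ and $G\times H$. Here $W$ parametrises the source and target categories, and $\widetilde W$ also parametrises a multilinear functor between them. The $1$-cells of $\widetilde W$ supply $F_\one$, $F_{U,V}$ and $\omega^h$.
\item[(b)] Adjoin the associator, the unitors, $h_{U,V}$, $h_\one$, $T$, $\eta$ and $c$. Each is indexed by some $G^r\times H^s$. Here $W$ parametrises pairs of parallel multilinear functors, and $\widetilde W$ also parametrises a natural isomorphism between them. The $1$-cells of $\widetilde W$ impose the axioms for $(F,\omega)$.
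\item[(c)] Impose the coherence axioms, simplicity of $\one$, and, for each $g\in G$, that $\cC_g\neq0$ and that its objects have both duals in $\cC_{g^{-1}}$. Each condition is indexed by some $G^r\times H^s$, and each instance involves finitely many of the categories, functors and isomorphisms above. Here $W$ parametrises these data, and $\widetilde W$ is the union of the components on which the condition holds.
\end{enumerate}

The maps $E(\chi)\to W^{G^r\times H^s}$ are natural in $\chi$, because morphisms of crossed modules preserve products, $\chi$ and $\rhd$. Each $\widetilde W\to W$ is a fibration, since the added structure can be transported along equivalences and natural isomorphisms. So the strict pullback \eqref{eq:step} is a homotopy pullback. By the claim and induction, $\Ex$ is local. Constant functors are local (the case $r=s=0$), so the fibre $\Ex_\cB$ is local too.
\end{proof}

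\section{The classifying space}\label{sec:space}

We identify the product-preserving functors on $\Free^{\mathrm{op}}$ with certain maps of spaces. Applied to $\Ex_\cB$, this gives the classification (Theorem~\ref{thm:main}) and the obstruction theory (Corollary~\ref{cor:obstruction}).

\subsection{Homotopy crossed modules}

Let $\cP$ be the $\infty$-category of maps $p\colon X\to Y$ of pointed connected spaces which are surjective on $\pi_1$. Equivalently, the fibre $F$ of $p$ is connected. A crossed module gives, functorially, an object $\BB\chi=(BH\to B\chi)$ of $\cP$ with fibre $BG$ \cite{Lo82}.

\begin{lemma}\label{lem:P}
The functor $p\mapsto\Map_\cP(\BB(-),p)$ is an equivalence from $\cP$ to the $\infty$-category of functors from $\Free^{\mathrm{op}}$ to spaces which preserve finite products. It sends $\BB\chi$ to $\Hom(-,\chi)$.
\end{lemma}

\begin{proof}
We use the following consequence of \cite[Prop.\,5.5.8.22]{Lu09}. Suppose that a cocomplete $\infty$-category has a set of objects whose corepresented functors preserve sifted colimits and jointly detect equivalences. Then the restricted Yoneda functor identifies it with the product-preserving presheaves on the full subcategory of finite coproducts of these objects.

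The category $\cP$ is closed under colimits of maps of pointed spaces, by van Kampen's theorem. The objects
\[
\BB(1\to\Z)=(S^1\xrightarrow{\ \id\ }S^1)\ ,\qquad\BB(\id_\Z)=(S^1\to *)
\]
corepresent $p\mapsto\Omega X$ and $p\mapsto\Omega F$. These functors detect equivalences, by connectedness and the long exact homotopy sequence.

They also preserve sifted colimits. The functor $\Omega$ does so on pointed connected spaces, since these are equivalent to group objects in spaces. For the fibre, write $X_i$ as the bar construction for the action of $\Omega Y_i$ on $F_i$. Bar constructions commute with sifted colimits. Hence the fibre of $\operatorname{colim}X_i\to\operatorname{colim}Y_i$ is $\operatorname{colim}F_i$.

It remains to identify the finite coproducts. As $\chi_{S,T}$ is injective with cokernel $L$, we have
\[
\BB\chi_{S,T}\simeq\Big(\bigvee_{S\sqcup T}S^1\longrightarrow\bigvee_SS^1\Big)\ ,
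\]
which is the coproduct of its generators. Therefore $\Map_\cP(\BB\chi_{S,T},\BB\chi)\simeq H^S\times G^T$. By \eqref{eq:freeuniv}, $\BB$ identifies this with $\Hom(\chi_{S,T},\chi)$. This shows both that $\BB$ is fully faithful on $\Free$ and the last assertion.
\end{proof}

\subsection{Classification}

For $\mathcal M\in\Pic(\cB)$, let $\cC$ be the $\id_\Z$-crossed braided extension whose component at the generator $t$ is $\mathcal M$. The boundary autoequivalence $\partial\mathcal M$ is the restriction of ${}^t(-)$ to $\cB$. By \eqref{eq:right} it compares the two $\alpha$-inductions on $\mathcal M$, so it is the map of \cite{ENO10,DN13} up to conventions.

\begin{theorem}\label{thm:main}
There is an object $p_\cB\colon B\Autbr(\cB)\to Y_\cB$ of $\cP$, whose fibre inclusion is $B\partial\colon B\Pic(\cB)\to B\Autbr(\cB)$, and an equivalence
\[
\Ex_\cB(\chi)\simeq\Map_\cP(\BB\chi,p_\cB)
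\]
natural in $\chi$. The component $BH\to B\Autbr(\cB)$ of the map attached to an extension is the induced action on $\cB$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:free}, the restriction of $\Ex_\cB$ to $\Free^{\mathrm{op}}$ preserves finite products. By Lemma~\ref{lem:P} it is represented by some $p_\cB\colon X\to Y_\cB$, with fibre $F$ say. For arbitrary $\chi$, the presheaf $\Hom(-,\chi)$ on $\Free$ is the colimit of the representable presheaves over $I_\chi$. Thus, naturally in $\chi$,
\[
\Map_\cP(\BB\chi,p_\cB)\simeq\lim_{I_\chi^{\mathrm{op}}}\Ex_\cB(\chi_0)\simeq\Ex_\cB(\chi)\ ,
\]
where the second equivalence is Proposition~\ref{prop:local}.

We now identify $X$ and $F$. We have $\BB(1\to H)=\id_{BH}$ and $\BB(\id_G)=(BG\to *)$. So \eqref{eq:actions}, Lemma~\ref{lem:central} and Proposition~\ref{prop:ENO} give natural equivalences
\[
\Map_*(BH,X)\simeq\Map_*(BH,B\Autbr(\cB))\ ,\qquad\Map_*(BG,F)\simeq\Map_*(BG,B\Pic(\cB))\ .
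\]
Apply the criterion in the proof of Lemma~\ref{lem:P} to pointed connected spaces, with the single generator $S^1$. It shows that these natural equivalences come from equivalences $X\simeq B\Autbr(\cB)$ and $F\simeq B\Pic(\cB)$.

The map $F\to X$ corresponds to restriction along $(1\to G)\to\id_G$, so it is $B\partial$. The last assertion is naturality with respect to $(1\to H)\to\chi$.
\end{proof}

\subsection{Obstruction theory}

The braided Picard group $\mathrm{Pic}_{\mathrm{br}}(\cB)$ consists of the classes of invertible module categories equipped with a monoidal isomorphism between their two $\alpha$-inductions \cite{DN21}. It is thus $\pi_0$ of the fibre of $\partial$.

\begin{proposition}\label{prop:pi}
The homotopy groups of $Y_\cB$ are as stated in Theorem~\ref{intro:main}, and $\pi_1$ acts trivially on $\pi_4$.
\end{proposition}

\begin{proof}
The space $\Omega^2Y_\cB$ is the fibre of $\partial$, which gives $\pi_2$. The long exact sequence gives $\pi_1$, shows that $\pi_4=\kk^\times$ and $\pi_n=0$ for $n>4$, and identifies $\pi_3$ with the kernel of
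\begin{equation}\label{eq:monodromy}
\pi_1\partial\colon\Inv(\cB)\longrightarrow\mathrm{Aut}_\otimes(\id_\cB)\ .
\end{equation}

To compute this map, let $Z\in\Inv(\cB)$ act on $\mathcal M=\cB$ by $Z\otimes-$. The right module constraint of this functor is the identity and the left one is $c_{V,Z}$. Equation \eqref{eq:functor} then reads $c_{V,Z}(\omega^t_V\otimes\id_Z)c_{Z,V}=\id$ for $V\in\cB$. So \eqref{eq:monodromy} is the inverse of the double braiding, and its kernel is $\Inv(Z_{\mathrm{sym}}(\cB))$.

The action of $\Omega X$ on $\Omega F$ is induced by the morphism $\id_\Z\to\chi_{\{s\},\{t\}}$ that selects $sts^{-1}$. It therefore replaces $\cC_t$ by $\cC_{sts^{-1}}$. The equivalence ${}^s(-)$ between these categories is $\kk$-linear, so the action on $\pi_3F=\kk^\times$ is trivial.
\end{proof}

For an action $\rho\colon H\to\Autbr(\cB)$, let $\Ex_\cB(\chi;\rho)$ be the fibre of $\Ex_\cB(\chi)\to\Ex_\cB(1\to H)$ over $\rho$. Its points are the extensions together with an identification of the induced action with $\rho$.

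\begin{corollary}\label{cor:obstruction}
$\Ex_\cB(\chi;\rho)$ is the space of extensions of $p_\cB\circ\rho$ from $BH$ to $B\chi$. It is empty unless each $\rho(\chi_g)$ lies in the image of $\partial$. If this condition holds, an extension is built in three successive stages, with the following obstructions and choices:
\[
\begin{array}{l|l}
\text{obstruction in}&\text{if it vanishes, the choices form a torsor over}\\\hline
H^3(B\chi,BH;\mathrm{Pic}_{\mathrm{br}}(\cB))&H^2(B\chi,BH;\mathrm{Pic}_{\mathrm{br}}(\cB))\\
H^4(B\chi,BH;\Inv(Z_{\mathrm{sym}}(\cB)))&H^3(B\chi,BH;\Inv(Z_{\mathrm{sym}}(\cB)))\\
H^5(B\chi,BH;\kk^\times)&H^4(B\chi,BH;\kk^\times)
\end{array}
\]
Each obstruction depends on the earlier choices, and the first two coefficient systems are twisted by $\rho$. At each stage the choices are counted up to homotopy relative to $BH$ and over the preceding stage.
\end{corollary}

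\begin{proof}
The first sentence is Theorem~\ref{thm:main}. The condition on $\rho$ says that $H\to\pi_1Y_\cB$ factors through $\pi_1B\chi=\operatorname{Coker}\chi$. The space of extensions with values in the $1$-truncation of $Y_\cB$ is then contractible. The rest is relative obstruction theory for the Postnikov tower of $Y_\cB$, using Proposition~\ref{prop:pi}.
\end{proof}

\section{Non-degenerate neutral component}\label{sec:nondeg}

In this section $\cB$ is non-degenerate, that is, $Z_{\mathrm{sym}}(\cB)=\vect$. We show that only the last stage of the obstruction theory remains (Theorem~\ref{thm:nondeg}), relate it to the cocycles and fibre products of \cite{GRW26}, and compute examples.

\subsection{The anomaly}

We use two known results. A non-degenerate $\cB$ is factorisable: the canonical functor $\cB\boxtimes\cB^{\mathrm{rev}}\to Z(\cB)$ is an equivalence \cite[Thm.\,1.1]{Sh19}. For factorisable $\cB$, the map $\partial$ is bijective on $\pi_0$. This is due to \cite{ENO10} for fusion categories. For finite tensor categories it is stated in \cite{DN13} and proved in any characteristic in \cite[Thm.\,D and the paragraph following it]{SY26}.

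The map \eqref{eq:monodromy} is also bijective. It is injective by non-degeneracy. An element of $\mathrm{Aut}_\otimes(\id_\cB)$ is a half-braiding on $\one$, and so gives an invertible object of $Z(\cB)$. By factorisability this object comes from $Z\boxtimes Z^{-1}$ with $Z\in\Inv(\cB)$. Its half-braiding is the double braiding with $Z$, which proves surjectivity.

The long exact sequence now gives
\begin{equation}\label{eq:EM}
Y_\cB\simeq K(\kk^\times,4)\ .
\end{equation}
Thus $p_\cB$ is a cohomology class, namely the Postnikov invariant of its fibre $B\Pic(\cB)$. Its pullback $O_4(\rho)\in H^4(BH;\kk^\times)$ along $\rho$ is the obstruction to lifting $\rho$ to $\Pic(\cB)$. This is the usual anomaly of \cite{ENO10}.

\begin{theorem}\label{thm:nondeg}
$\Ex_\cB(\chi;\rho)$ is non-empty if and only if $O_4(\rho)$ lies in the image of $H^4(B\chi;\kk^\times)\to H^4(BH;\kk^\times)$. In that case its $\pi_0$ is a torsor over $H^4(B\chi,BH;\kk^\times)$, and its higher homotopy groups are $\pi_i\cong H^{4-i}(B\chi,BH;\kk^\times)$ for $i=1,2$.
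\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and \eqref{eq:EM}, $\Ex_\cB(\chi;\rho)$ is the fibre of
\[
\Map_*(B\chi,K(\kk^\times,4))\longrightarrow\Map_*(BH,K(\kk^\times,4))
\]
over $p_\cB\circ\rho$. This is a map of group-like spaces, so the fibre is either empty or a torsor over the fibre at zero. The latter has $\pi_i=H^{4-i}(B\chi,BH;\kk^\times)$.
\end{proof}

\subsection{Graded vector spaces and fibre products}

An invertible $\vect$-module category is equivalent to $\vect$, so every $G$-extension of $\vect$ has underlying graded category $\vect_G$. Therefore
\[
\pi_0\Ex_\vect(\chi)=H^3_{\mathrm{cm}}(\chi;\kk^\times)
\]
by \cite[Prop.\,4.16]{GRW26}. The group law is the fibre product $\mathcal V\boxtimes_G\cC=\bigoplus_g\mathcal V_g\boxtimes\cC_g$, with all structure defined componentwise \cite[Def.\,2.13, Rem.\,4.17]{GRW26}. More generally, the fibre product is a map $\Ex_\vect(\chi)\times\Ex_\cB(\chi)\to\Ex_\cB(\chi)$. It is natural in $\chi$ and does not change the induced action on $\cB$.

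\begin{corollary}\label{cor:vec}
There is a natural isomorphism of groups $H^3_{\mathrm{cm}}(\chi;\kk^\times)\cong H^4(B\chi,BH;\kk^\times)$.
\end{corollary}

\begin{proof}
Since $\Autbr(\vect)$ is contractible, $p_\vect$ is the map $*\to K(\kk^\times,4)$. Theorem~\ref{thm:main} then gives a natural bijection. By Lemma~\ref{lem:P}, the fibre product is represented by a unital multiplication on $K=K(\kk^\times,4)$. Such a multiplication is unique up to homotopy, because $H^4(K\wedge K;\kk^\times)=0$. So it induces addition of cohomology classes.
\end{proof}

\begin{proposition}\label{prop:twist}
For $\cC\in\Ex_\cB(\chi;\rho)$, the map
\[
\Ex_\vect(\chi)\longrightarrow\Ex_\cB(\chi;\rho)\ ,\qquad\mathcal V\longmapsto\mathcal V\boxtimes_G\cC\ ,
\]
is an equivalence.
\end{proposition}

\begin{proof}
The functor $\chi\mapsto\Ex_\cB(1\to H)$ is local, since it is represented by the object $B\Autbr(\cB)\to*$ of $\cP$. Fibres commute with limits. By Proposition~\ref{prop:local}, our map is therefore the limit, over $(f\colon\chi_0\to\chi)\in I_\chi^{\mathrm{op}}$, of the corresponding maps for $f^*\cC$.

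By Proposition~\ref{prop:free}, it suffices to treat $\chi=(1\to\Z)$ and $\chi=\id_\Z$. In the first case both sides are contractible. In the second case we get the map $\mathcal V_t\mapsto\mathcal V_t\boxtimes\cC_t$ from $\Pic(\vect)$ to a fibre of $\partial$. Both spaces are of type $K(\kk^\times,2)$, and on $\pi_2$ the map is the identity of the group of scalars.
\end{proof}

\subsection{Examples}

We conclude with injective and surjective crossed modules.

\begin{example}
Let $\chi$ be the inclusion of a normal subgroup, with quotient $Q$, so that $B\chi=BQ$. The objects of $\Ex_\cB(\chi)$ are the $H$-crossed braided categories with neutral component $\cB$ whose grading has support $G$. Such a category inducing $\rho$ exists if and only if $O_4(\rho)$ is inflated from $Q$. The equivalence classes then form a torsor over $H^4(BQ,BH;\kk^\times)$.
\end{example}

\begin{example}\label{ex:surj}
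Let $\chi$ be surjective with kernel $A$. Then $B\chi=K(A,2)$, and $BH\to B\chi$ represents the class $\varepsilon\in H^2(H;A)$ of the central extension $G$. By \cite{EM54}, $H_3(K(A,2))=0$ and $H^4(K(A,2);\kk^\times)$ is the group $\mathrm{Quad}(A)$ of quadratic forms. As $\kk^\times$ is divisible, we also have $H^3(K(A,2);\kk^\times)=0$. Corollary~\ref{cor:vec} gives an exact sequence
\[
0\to H^3(H;\kk^\times)\to H^3_{\mathrm{cm}}(\chi;\kk^\times)\to\mathrm{Quad}(A)\xrightarrow{\ q\,\mapsto\,\varepsilon^*q\ }H^4(H;\kk^\times)\ ,
\]
where $\varepsilon^*q$ is the Pontryagin square associated with $q$. An action $\rho$ comes from a $\chi$-crossed braided extension if and only if $O_4(\rho)=\varepsilon^*q$ for some $q$.

For instance, suppose that each $\rho(h)$ is isomorphic to the identity. Then $\rho$ factors through the universal cover $K(\Inv(\cB),2)$ of $B\Autbr(\cB)$, and so defines a central extension $\chi\colon G\to H$ with kernel $\Inv(\cB)$. By construction $O_4(\rho)$ extends to $B\chi$. So a $\chi$-crossed braided extension exists even when $O_4(\rho)\neq0$.
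\end{example}

\begin{example}\label{ex:cyclic}
Let $\operatorname{char}\kk=0$ and let $\chi\colon\Z/mn\to\Z/m$ be the quotient map. We claim that
\[
H^3_{\mathrm{cm}}(\chi;\kk^\times)\cong\Z/\big(mn\gcd(n,2)\big)\ .
\]
The integral homology sequence of the pair reads
\[
0\to H_4(K(\Z/n,2))\to H_4(B\chi,B\Z/m)\to\Z/m\to0\ .
\]
By \cite{EM54}, the first group is cyclic of order $n\gcd(n,2)$ and is a quotient of $H_4(K(\Z,2))$.

Compare this with the same sequence for $\widetilde\chi\colon\Z\to\Z/m$. The five lemma shows that $H_4(B\widetilde\chi,B\Z/m)$ surjects onto $H_4(B\chi,B\Z/m)$. The map $B\Z/m\to B\widetilde\chi=K(\Z,2)$ is an oriented circle fibration. So the Thom isomorphism gives $H_4(B\widetilde\chi,B\Z/m)\cong H_2(K(\Z,2))\cong\Z$. Hence $H_4(B\chi,B\Z/m)$ is cyclic of order $mn\gcd(n,2)$, and applying $\Hom(-,\kk^\times)$ proves the claim.

For $(m,n)=(1,4)$, $(2,2)$ and $(4,1)$ we get $\Z/8$, $\Z/8$ and $\Z/4$. These agree with cases (i)--(iii) of \cite[\S4.5]{GRW26}, the second of which is stated there without proof.
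\end{example}

\end{document}
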